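# Critical field and equation of state of the transverse-field Ising model at large spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-$S$ Ising model in a transverse field is considered near its quantum phase transition (QPT) in dimensions $d\ge3$. The exact critical field is proved to have an asymptotic expansion in $1/S$ to all orders, and the second-order coefficient is calculated. An equation of state is obtained with a remainder bound that holds uniformly in both phases, at zero and finite temperature. It determines the magnetization, susceptibility and ordering temperature, including their amplitudes, down to distances $S^{-p}$ from the QPT for any fixed $p$. For $d=3$ the ordering temperature in this range is proportional to the ground-state moment, with an explicit coefficient. The derivation combines truncated flow equations with exact bounds on spin fluctuations.

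## I. INTRODUCTION

Singlet magnets, hydrogen-bonded ferroelectrics and Jahn–Teller crystals can lose their ground-state order when a level splitting is increased. The Ising model in a transverse field is the standard description of this transition. For $d>1$ its critical field has been estimated by expansions in the inverse coordination number and by series extrapolation [1,2]. Scaling theory predicts the shape of the phase boundary [3,4]. A linear relation between the ordering temperature and the ground-state moment has also been studied for three-dimensional antiferromagnets [5].

Irkhin and Katanin [6] treated the lattice model to first order in $1/S$. They obtained the critical field and the magnetization, and used scaling arguments to conclude that $T_c$ is proportional to the ground-state moment for $d=3$. Their calculation gives no estimate of the omitted terms. Such an estimate is difficult because the expansion is made around a gapless spectrum.

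The available rigorous results concern other questions. For spin $1/2$ the transition is sharp [7], and the susceptibility has its mean-field exponent above the upper critical dimension [8]. Comparison with classical spins gives the leading behavior as $S\to\infty$ [9]. Constructive renormalization controls the weakly coupled four-dimensional lattice $\phi^4$ model [10], but those theorems do not cover quantum spins. To our knowledge, even the first $1/S$ correction to the critical field has not been proved.

In this paper we justify the expansion to all orders, calculate its next term, and obtain the thermodynamics near the QPT with error bounds.

Several ingredients are borrowed. The flow equations and their inductive estimation come from Ref. [11], and the comparison of thermal and ground-state flows from Ref. [12]. Remainders of perturbation series were controlled by exact identities and a priori bounds in Ref. [13]. Truncated flows for an effective force, and the associated process of smoothed fields, appear in Ref. [14]. Bounding moments through Lee–Yang zeros is an idea of Newman [15]. Our vertices are those of the spin diagram technique [16]. The main new step is a bound on the difference between the truncated flow and the exact spin model. This bound is of arbitrarily high order in $1/S$ and vanishes together with the magnetization and the longitudinal field.

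Section II states the results and their consequences. Section III contains the proof, and Sec. IV discusses the range of validity. Auxiliary estimates and the two-loop calculation are given in the Appendices.

## II. TRANSVERSE-FIELD ISING MODEL AT LARGE SPIN

### A. The model and the first-order approximation

We consider

$$\mathcal H=-I\sum_{\langle ij\rangle}S_i^xS_j^x-\Omega\sum_iS_i^z-H\sum_iS_i^x \tag{1}$$

on the hypercubic lattice with $d\ge3$. Each bond is counted once, and $I,\Omega>0$. The mean-field critical field is $\Omega_0=2dIS$. We use the dimensionless quantities

$$\varepsilon=\frac1S,\quad \kappa=\frac{\Omega_0}{\Omega},\quad \theta=\frac1\beta=\frac T\Omega,\quad h=\frac H\Omega,\quad m=\frac{\langle S^x\rangle}{S}. \tag{2}$$

The magnetization $m$ is taken in the thermodynamic limit at $h>0$, and $m_s$ is its limit as $h\downarrow0$.

By the Perron–Frobenius theorem, the ground state is unchanged if each spin is replaced by the sum of $2S$ spins $1/2$. Griffiths' inequality then shows that $m_s(T=0)$ is nondecreasing in $\kappa$. A single critical field $\Omega_c$ therefore separates the ordered and disordered ground states.

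Let $\gamma_{\bf q}=d^{-1}\sum_j\cos q_j$ and $e_{\bf q}=(1-\gamma_{\bf q})^{1/2}$. The symbol $\sum_{\bf q}$ denotes the average over the Brillouin zone. Put

$$X=\frac12\sum_{\bf q}(e_{\bf q}^{-1}-1),\qquad Y=\frac12\sum_{\bf q}(e_{\bf q}-1). \tag{3}$$

The first-order result of Ref. [6] can be written as

$$\Omega_0/\Omega_c\simeq1+c_1/S,\qquad c_1=(3X-Y)/2. \tag{4}$$

### B. Critical field to all orders in $1/S$

Our first result is the following. *There are numbers $c_l$, depending only on $d$, such that for every integer $p\ge1$*

$$\frac{\Omega_0}{\Omega_c}=1+\sum_{l=1}^{p-1}\frac{c_l}{S^l}+O(S^{-p}). \tag{5}$$

*The coefficient $c_1$ is given by (4), and*

$$c_2=\frac{33X^2-10XY+Y^2}{8}+2X+\frac12-\frac J{24}, \tag{6}$$

*where*

$$J=\sum_{{\bf q},{\bf k}}f(e_{\bf q},e_{\bf k},e_{{\bf q}+{\bf k}}),\qquad f(e_1,e_2,e_3)=\frac{(3+e_1e_2+e_2e_3+e_3e_1)^2}{e_1e_2e_3(e_1+e_2+e_3)}. \tag{7}$$

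The higher coefficients are determined recursively in Sec. III B.

### C. Equation of state and finite-temperature properties near QPT

Define

$$B(\theta)=\frac12\sum_{\bf q}\frac{2+\gamma_{\bf q}}{e_{\bf q}\,[\exp(e_{\bf q}/\theta)-1]}. \tag{8}$$

This function is the thermal term of the first-order magnetization formula of Ref. [6], evaluated at the critical field. Let $t=\Omega/\Omega_c-1$ be the distance from the exact QPT.

Our second result is an equation of state. *Fix $0<\alpha<1/2$, $p\ge1$ and $\theta_0>0$. For all sufficiently large $S$, uniformly in*

$$|t|\le S^{-1/2},\qquad 0<h\le S^{-3/4},\qquad 0\le\theta\le\theta_0, \tag{9}$$

*one has*

$$\frac hm=t+\frac{B(\theta)}S+\frac{m^2}2+O\!\left(S^{-\alpha}\Big[|t|+m^2+\frac{\theta^{d-1}}S\Big]+S^{-p}\right). \tag{10}$$

To extract the zero-field properties, put $t_T=t+B(\theta)/S$ and $\mathcal E=S^{-\alpha}(|t|+\theta^{d-1}/S)+S^{-p}$. The left side of (10) is positive, and it tends to zero with $h$ whenever $m_s>0$. Hence

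$$m_s^2=2\max(-t_T,0)+O(\mathcal E). \tag{11}$$

For the same reason, $m_s$ vanishes exactly when $t_T$ exceeds a constant times $\mathcal E$. The longitudinal susceptibility then satisfies $1/\chi^{xx}=2dI\,[t_T+O(\mathcal E)]$.

Now let $S^{1-p}\le -t\le S^{-1}$, and choose $\theta_0$ so that $B(\theta_0)>2$. The ratio $B(\theta)/\theta$ is increasing. Within $0\le\theta\le\theta_0$, the system is therefore ordered below the root of $B(\theta)=S|t|$ and disordered above it, outside an interval of relative width $O(S^{-\alpha})$.

At low temperatures

$$B(\theta)=b_d\theta^{d-1}[1+O(\theta^2)],\qquad b_d=\frac{3(2d)^{d/2}\,\Gamma(d-1)\zeta(d-1)}{2^d\pi^{d/2}\Gamma(d/2)}, \tag{12}$$

so that

$$T_c=\Omega_0\left(\frac{S|t|}{b_d}\right)^{1/(d-1)}\left[1+O\big(S^{-\alpha}+(S|t|)^{2/(d-1)}\big)\right]. \tag{13}$$

For $d=3$ we have $b_3=3\sqrt6/4$. In terms of the ground-state moment $\overline S_0=Sm_s(T=0)$ and the bare spin-wave velocity $c=\sqrt6\,IS$, this gives

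$$T_c=2\sqrt{cI}\;\overline S_0\,\left[1+O(S^{-\alpha}+S|t|)\right]. \tag{14}$$

## III. CONTROL OF THE $1/S$ EXPANSION NEAR QPT

We write $U\lesssim V$ if $U\le{\rm const}\cdot V$. The constants may depend on $d,\alpha,p,\theta_0$ and on the orders and degrees involved, but not on $S,\kappa,h,\theta$ or the flow parameter. We write $U\prec V$ if $U\lesssim S^\eta V$ for every $\eta>0$, which absorbs powers of $\ln S$.

The spin model is treated at $0<\theta\le\theta_0$, with $|\kappa-1|\lesssim\varepsilon^{1/2}$ and $0<h\le\varepsilon^{3/4}$. The limit $T\to0$ is taken at the end.

### A. Path integral and bounds on fluctuations

In the $S^x$ basis the Gibbs state is a probability measure on $\beta$-periodic paths $x(u)=S_i^x(\tau)/S$, where $u=(i,\tau)\in\mathbb Z^d\times\mathbb R$. We take a subsequential limit of these measures on even tori and denote the expectation by $\mathsf E$. Such a limit exists because the mean number of jumps per site and unit time is at most $S$.

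Let $\Phi(b)(\tau)$ be the mean of $x(\tau)$ for one spin in a time-dependent longitudinal field $b$. Appendix A shows that

$$\Phi(b)=(1-\varepsilon\, n[b])\,\Phi^0(b). \tag{15}$$

The odd functional $\Phi^0$ is independent of $S$ and $\beta$. Its linear part is convolution with $K(\tau)=e^{-|\tau|}/2$, whose Fourier transform is $K=(1+\omega^2)^{-1}$. For constant $b$, $\Phi^0=b/\sqrt{1+b^2}$. The even functional $n$ and its derivatives are $O(e^{-\beta})$.

Let $\gamma$ denote averaging over nearest neighbors, and put

$$y=\sqrt\kappa\,x,\qquad h'=h/\sqrt\kappa,\qquad \mu=\sqrt\kappa\,m+h',\qquad \widetilde\Phi(\psi)=\sqrt\kappa\,\Phi(\sqrt\kappa\,\psi).$$

Conditioning on all sites except one gives Callen's identity [17] in the presence of a source $j$:

$$\mathsf E\big[y(u)e^{(j,y)}\big]=\mathsf E\big[\widetilde\Phi(\gamma y+h'+\varepsilon j)(u)\,e^{(j,y)}\big]. \tag{16}$$

To separate scales we use the commuting convolution operators

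$$L=1-K\gamma,\quad Q_s=e^{-sL},\quad M_s=2Q_s-Q_{2s},\quad \dot C_s=2\gamma(Q_s-Q_{2s}). \tag{17}$$

Here $s\ge0$, and we write $\sigma=1+s$ throughout. The operator $Q_s$ is a random-walk kernel of range $\sqrt\sigma$. The operator $\dot C_s$ annihilates constants. Its integral from $0$ to $s$ is $C_s=C(1-Q_s)^2$, where $C=\gamma/L$ is the critical propagator.

Two exact estimates are proved in Appendix B. The first is

$${\rm Var}\,x(u)\lesssim\varepsilon,\qquad {\rm Var}\,(Q_s\gamma x)(u)\lesssim\varepsilon\sigma^{-(d-1)/2}(1+\theta\sqrt\sigma). \tag{18}$$

For the second, let $A_0,\dots,A_k$ be averages of $x$ with probability weights, and suppose that ${\rm Var}A_j+m^2\lesssim w_j^2$. Then every $L^q$ norm of $A_j$ with $q<\infty$ is $\lesssim w_j$. Moreover, the states in the fields $\pm h$ admit a coupling $x^+\ge x^-$ for which

$$\mathsf E\Big[(A_0^+-A_0^-)\prod_{j=1}^k(|A_j^+|+|A_j^-|)\Big]\lesssim\frac{m}{\min_jw_j}\prod_{j=0}^kw_j. \tag{19}$$

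The mean of an odd functional is half the mean difference of its values in the two coupled states. Thus (19) bounds odd quantities proportionally to $m$, however small $m$ is.

Finally, (16) at $j=0$, Taylor's formula and (18) give $m=\Phi(\kappa m+h)+O(\varepsilon)$. Since $\Phi(b)\le b/\sqrt{1+b^2}$ for constant $b\ge0$, we obtain $m^3\lesssim|\kappa-1|m+h+\varepsilon$. Therefore

$$\mu^2\lesssim\varepsilon^{1/2}. \tag{20}$$

### B. Ground-state renormalizations

This subsection is purely perturbative and defines the numbers $c_l$.

A translation-invariant functional $F(\psi)(u)$ of degree $n$ is specified by a kernel $F(u_1,\dots,u_n)$, with positions measured from $u$. Divide space-time into cells $\{i\}\times[k,k+1]$. For $n\ge3$ the kernels are continuous, and we put

$$\|F\|_s=\sum_{\rm cells}\ \sup\,|F(u_1,\dots,u_n)|\Big(1+\frac{\max_j|u_j|}{\sqrt\sigma}\Big)^{\lambda},\qquad |F|_s=\|F\|_s. \tag{21}$$

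Each variable is summed over cells, and the supremum is taken within those cells. For $n=1$, $\|F\|_s$ is the $L^1$ norm with the same weight, and $|F|_s=\|Q_{s/2}F\|_s$. Every estimate below holds for all $\lambda$, possibly with a larger $\lambda$ on its right side. Note that $\|F\|_s$ decreases with $s$.

Set $\theta=0$ and, formally, $\kappa=1+\sum_lc_l\varepsilon^l$. Let $F_0^{l,n}$ be the part of $\widetilde\Phi-K$ of order $\varepsilon^l$ and degree $n$. Only odd $n$ occur, and $F_0^{0,1}=0$. Define $F_s^{l,n}$ by Polchinski's equations

$$\partial_sF_s^{l,n}=\frac\varepsilon2\Delta_{\dot C_s}F_s^{l-1,n+2}+\sum_{\substack{l_1+l_2=l\\n_1+n_2=n+1}}DF_s^{l_1,n_1}\cdot\dot C_sF_s^{l_2,n_2}. \tag{22}$$

Here $D$ is the functional derivative, and $\Delta_\nu=\iint\nu(u-u')\,\delta^2/\delta\psi(u)\delta\psi(u')$. We call the first term on the right the loop term and the others tree terms. The system is solved successively in increasing order $2l+n-1$ and, at fixed order, in increasing $l$.

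Let $[\nu]$ be the largest mass of $|\nu|$ in a cell. Appendix C gives

$$\|\Delta_\nu F\|_s\lesssim[\nu]\,\|F\|_s,\qquad [\dot C_s]\lesssim\sigma^{-2},\qquad \|DF\cdot\dot C_sG\|_s\lesssim|F|_s|G|_s. \tag{23}$$

For an even kernel $G$ of degree one with integral $\widehat G(0)$, it also gives

$$|G-\widehat G(0)\mathbb 1|_s\lesssim(\sigma'/\sigma)\|G\|_{s'}\qquad(s'\le s). \tag{24}$$

We claim that the $c_l$ can be chosen so that, up to powers of $\ln(2+s)$,

$$\|\partial_sF_s^{l,n}\|_s\lesssim\varepsilon^l\sigma^{(n-5)/2},\qquad |F_s^{l,n}|_s\lesssim\varepsilon^l\sigma^{(n-3)/2},\qquad |\widehat F_s^{l,1}(0)|\lesssim\varepsilon^l/\sigma. \tag{25}$$

The first bound follows from (22), (23) and the induction hypothesis. For $n\ge3$ its integral gives the second.

For $n=1$ the first bound shows that $\widehat F_s^{l,1}(0)$ has a limit as $s\to\infty$. The number $c_l$ first appears at this step, through the term $c_l\varepsilon^lK$ in $F_0^{l,1}$. We fix it by

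$$\lim_{s\to\infty}\widehat F_s^{l,1}(0)=0. \tag{26}$$

Integration from infinity now gives the third bound. The kernels of degree one are even by reflection symmetry. Applying (24) to $F_0^{l,1}$ and to each $\partial_{s'}F_{s'}^{l,1}$ gives the second bound and completes the induction.

The cubic vertex $F_s^{0,3}$ does not depend on $s$. With two frequencies equal to zero it is $-(K+2K^2)$, by (D1). For a constant field $\mu$ we therefore have

$$\frac12\Delta_CF^{0,3}(\mu)=-\frac\mu2\sum_{\bf q}\int\frac{d\omega}{2\pi}\left[\frac{2+\gamma_{\bf q}}{\omega^2+e_{\bf q}^2}-\frac2{\omega^2+1}\right]. \tag{27}$$

With this expression, (26) reproduces $c_1$ in (4). The case $l=2$ is worked out in Appendix D and gives (6).

### C. Finite-temperature renormalizations

We now return to the actual parameters. Choose $a>0$ with $1/2-2a>\alpha$, and an even $N$ with $aN\ge2p+1$. Define

$$t'=1+\sum_{l=1}^{N/2}c_l\varepsilon^l-\kappa,\qquad R=|t'|+\mu^2+\varepsilon\theta^{d-1}+\varepsilon^p,\qquad \rho=\varepsilon^a. \tag{28}$$

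Assume $|t'|\le2\varepsilon^{1/2}$, so that $R\lesssim\varepsilon^{1/2}$ by (20). We stop the flow at $\sigma_*=1+s_*=\rho^2/R$, which lies between $1$ and $S^p$ for large $S$. Put

$$v_s=\varepsilon^{1/2}/\sigma,\qquad w_s=\rho/\sqrt\sigma.$$

An asterisk will denote values at $s_*$. Then $v_s\le w_s^2$ and $w_*=\sqrt R\ge\mu$.

A superscript $\beta$ denotes periodization in time. For $s\le s_*$, Eqs. (18), (C2) and (C3) give

$${\rm Var}(Q_s\gamma x)\lesssim v_s,\qquad \varepsilon[Q_s^\beta]\lesssim\frac{\varepsilon^{1/2}}{\sigma^2},\qquad \varepsilon\|\Delta_{\dot C_s^\beta-\dot C_s}F\|_s\lesssim\frac R\sigma\|F\|_s. \tag{29}$$

For $d=3$ we have used $\theta^2\sigma\le\theta^2/R\le1/\varepsilon$. The first two bounds also hold for $Q_{2s}$.

Assign the index $l$ to $c_l\varepsilon^l$, and the index $1$ to both $t'$ and $\varepsilon n[b]$. Let $\mathcal F_0^{l,n}$ collect the terms of total index $l$ and degree $n$ in the Taylor expansion of $\widetilde\Phi-K$. For $2l+n-1\le N$, define $\mathcal F_s^{l,n}$ by (22) with $\dot C_s^\beta$ in the loop term. Let $\mathcal F_s$ be the sum of these finitely many terms.

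The difference $\delta F=\mathcal F-F$ vanishes for $l=0$. For $l\ge1$ and $s\le s_*$ we claim

$$\|\delta F_s^{l,n}\|_s\prec R\rho^{2l-2}\sigma^{(n-1)/2}. \tag{30}$$

Since $R\sigma\le\rho^2$, this and (25) imply

$$|\mathcal F_s^{l,n}|_s\prec\rho^{2l}\sigma^{(n-3)/2}. \tag{31}$$

At $s=0$, every term of $\delta F$ contains $t'$ or $\varepsilon n[b]$, and so is $O(R\rho^{2l-2})$ by Appendix A. For $s>0$ we subtract the two flows and use the same order of induction as before. There are three contributions: the loop acting on $\delta F$, the change of the loop acting on $F$, and the tree terms containing $\delta F$. By (23), (29) and $\varepsilon^{1/2}\le\rho^2$, each is $\prec R\rho^{2l-2}\sigma^{(n-3)/2}$. Integration proves (30).

### D. Estimate of the remainder

We now connect the polynomial $\mathcal F_s$ to the exact state. Introduce the fields

$$\psi_s=\overline\psi_s+\xi_s,\qquad \overline\psi_s=M_s\gamma y+h',\qquad \Xi=y-K\psi_0. \tag{32}$$

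The auxiliary field $\xi_s$ is independent of $y$. It is averaged by Wick's rule with the periodization of the covariance

$$\Gamma(s,s')=\varepsilon M_{s'}(\gamma M_s+C_s),\qquad s\le s'.$$

This covariance need not be positive, because $\xi$ will occur only in polynomials. Denote the combined average by $\mathbb E$. Then $\mathbb E\psi_s=\mu$ and $\mathbb E\Xi=-h'$.

From (17) we have $\gamma\dot M_s=-L\dot C_s$ and $\dot M_sC_s=-\dot C_s(1-M_s)$. It follows that

$$\partial_s\overline\psi_s=-\dot C_sLy,\qquad \partial_s\Gamma(s,s')=\dot C_sK\Gamma(0,s'),\qquad \frac d{ds}\Gamma(s,s)=-\varepsilon\dot C_s+2\dot C_sK\Gamma(0,s).$$

Also $\dot C_s\Xi=\dot C_s(Ly-K\xi_0)$. Let $G$ be a polynomial, and let $P$ be a polynomial in fields at scales larger than $s$. Wick's rule gives the exact identity

$$\frac d{ds}\mathbb E[G(\psi_s)P]=-\mathbb E\Big[\Big(\frac\varepsilon2\Delta_{\dot C_s^\beta}G+DG\cdot\dot C_s\Xi\Big)P\Big]. \tag{33}$$

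We apply it to test polynomials

$$P=\int g(u_1,\dots,u_k)\prod_{j=1}^k\psi_{s_j}(u_j),\qquad k\ \text{even},\quad s\le s_j\le s_*.$$

Here $g$ is continuous, and its unweighted cell norm times $\prod_jw_{s_j}$ is at most one. The constant $P=1$ is included. Define

$$\mathcal D_n(s)=\sup_{u,\ \deg P\le n}\big|\mathbb E\big[(\Xi-\mathcal F_s(\psi_s))(u)\,P\big]\big|.$$

*Rough bound.* By (29), each contraction satisfies

$$[\Gamma^\beta(s,s')]\lesssim\varepsilon^{1/2}\sigma/\sigma'^2\le(v_sv_{s'})^{1/2}\le w_sw_{s'}. \tag{34}$$

Each uncontracted field $\overline\psi_s$ is a linear combination of $h'$ and two averages of size $w_s$. By (19), the mean of an odd polynomial is therefore bounded by a constant times $(\mu/w_*)\prod_jw_{s_j}$ times its kernel norm. The linear part of $\mathcal F_s$ has $L^1$ norm $\prec1$, by (25) and (30). Together with (31) this gives

$$\mathcal D_n(s)\prec\mu/w_*. \tag{35}$$

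*Initial bound.* The polynomial $K+\mathcal F_0$ involves one lattice site, while $\Gamma(0,0)=\varepsilon\gamma$ connects different sites. It therefore has no self-contractions. Its contractions with $P$ are $\Gamma(0,s')=\varepsilon\,\delta\overline\psi_{s'}/\delta y$, which are exactly the factors produced by differentiating (16) in the source.

Write $\overline P(y)$ for the Wick average of $P$, and $U=\widetilde\Phi-K-\mathcal F_0$. We obtain the finite sum

$$\mathbb E\big[(\Xi-\mathcal F_0(\psi_0))(u)P\big]=\sum_k\frac{\varepsilon^k}{k!}\,\mathsf E\big[D^kU(\overline\psi_0)(u)\cdot D^k\overline P\big]. \tag{36}$$

By Taylor's formula, $D^kU$ is a sum of terms with a coefficient $O(\rho^{2l})$ and $j$ explicit factors $\overline\psi_0$, where $2l+j+k\ge N$. The kernels of these terms may depend on $\overline\psi_0$. They and their first derivatives are bounded uniformly by Appendix A, because the local field never exceeds $\kappa+h<3/2$.

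Each explicit field contributes $w_0=\rho$. Each derivative $\varepsilon D$ acting on $\overline P$ also contributes a factor $\rho$, by (34). Every term of (36) is odd under $(y,h')\to(-y,-h')$. We take the difference between the two coupled states, apply the mean value theorem, and use (19). The result is

$$\mathcal D_n(0)\lesssim\rho^N\mu/w_*. \tag{37}$$

*Propagation.* Equations (22) and (33) give

$$\frac d{ds}\mathbb E[(\Xi-\mathcal F_s)P]=\mathbb E\big[D\mathcal F_s\cdot\dot C_s(\Xi-\mathcal F_s)\,P\big]+\mathbb E[V_sP].$$

Here $V_s$ consists of the tree terms of order greater than $N$. By (23) and (31), its contribution is $\prec\rho^N\sigma^{-5/2}\mu/w_*$, which is integrable in $s$.

In the first term we absorb the $n-1$ fields of $D\mathcal F_s^{l,n}$ into the test polynomial. The latter remains even, and its degree increases by at most $N$. Normalizing it produces a factor

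$$|\mathcal F_s^{l,n}|_s\,w_s^{n-1}\prec\rho^{2l+n-1}/\sigma\le\rho^2/\sigma.$$

For $n=1$, the required factor $Q_{s/2}$ is supplied by $\dot C_s$. Thus

$$\mathcal D_n(s)\prec\rho^N\frac\mu{w_*}+\rho^2\int_0^s\mathcal D_{n+N}(s')\frac{ds'}{\sigma'}. \tag{38}$$

We iterate (38) $N/2$ times and then use (35). The integrals give only powers of $\ln S$, and the number of iterations does not depend on $S$. Taking $P=1$, and using $aN\ge2p+1$ and $R\ge\varepsilon^p$, we find

$$\big|h'+\mathbb E\mathcal F_{s_*}(\psi_{s_*})\big|\prec\rho^N\mu/w_*\le\varepsilon R\mu. \tag{39}$$

### E. Calculation of the equation of state

It remains to evaluate the polynomial in (39). All errors will be $\prec\mu v_*$, where $v_*=\varepsilon^{1/2-2a}R$.

*Replacement of the field by its mean.* For odd $n\ge3$,

$$\Big|\mathsf E\prod_{j=1}^n\overline\psi_{s_*}(u_j)-\mu^n\Big|\prec\mu v_*R^{(n-3)/2}. \tag{40}$$

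If $\mu^2\le v_*$, this follows from (19) with all $w_j=\sqrt{v_*}$.

If $\mu^2>v_*$, expand in $\varphi=\overline\psi_{s_*}-\mu$. The terms linear in $\varphi$ have zero mean. Since $\varphi$ is bounded and $\mathsf E\varphi^2\lesssim v_*$, a product of two such fields has $L^{1+\eta}$ norm $\lesssim v_*^{1/(1+\eta)}$. The other $n-2$ factors have all $L^q$ norms $\lesssim\mu$. Hölder's inequality and $v_*\ge\varepsilon^{p+1}$ give (40).

Terms containing Wick contractions obey the same bound, by (34) and (19). Since $R\sigma_*\le1$, Eq. (31) now yields

$$\big|\mathbb E\mathcal F_{s_*}(\psi_{s_*})-\mathcal F_{s_*}(\mu)\big|\prec\mu v_*. \tag{41}$$

*Nonlinear terms.* On a constant field all tree terms in (22) vanish, because $\dot C_s$ annihilates constants. The nonlinear part of $\mathcal F_0(\mu)$ is $-\mu^3/2+O(\varepsilon^{1/2}\mu^3)$. By (29) and (31), the loop term changes the coefficient of $\mu^n$, $n\ge3$, by an amount $\prec\varepsilon^{1/2}\sigma_*^{(n-3)/2}$. The resulting error is $\prec\varepsilon^{1/2}R\mu$.

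*Linear terms.* The ground-state flow contributes a coefficient $\prec\varepsilon/\sigma_*\le v_*$, by (25). The initial value of the difference $\delta F$ contributes

$$-t'-\frac{\varepsilon}{e^\beta-1}+O(\varepsilon^{1/2}R).$$

The loop acting on $\delta F^{l,3}$ gives $\prec\varepsilon^{1/2}R$ after integration, by (29) and (30). The change of the loop acting on $F^{l,3}$ with $l\ge1$ gives $\prec\varepsilon R$.

The only remaining term is the change of the loop acting on $F^{0,3}$. By (C2), extending its $s$ integral to infinity causes an error $\lesssim v_*$. Since $|C_s|\le|C|$ in momentum space, the extended integral is $\varepsilon$ times the difference between the Matsubara sum and the frequency integral in (27). Its contribution to the coefficient of $\mu$ is

$$-\varepsilon B(\theta)+\frac\varepsilon{e^\beta-1}.$$

The terms containing $e^\beta-1$ cancel. Combining these results with (39) and (41), we obtain

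$$h'/\mu=t'+\varepsilon B(\theta)+\mu^2/2+O(\varepsilon^\alpha R). \tag{42}$$

In particular $h'=O(R\mu)$, so $\mu=m[1+O(\varepsilon^{1/2})]$. This proves (10) with $t'$ in place of $t$. The constants are uniform in $\theta$. By the Lee–Yang property (Appendix B), $m$ converges to its ground-state value as $T\to0$ at fixed $h>0$. The relation therefore holds at $T=0$ too.

At $T=0$, let $h\downarrow0$. The relation forces $m_s=0$ if $t'>{\rm const}\cdot\varepsilon^p$, and $m_s>0$ if $t'<-{\rm const}\cdot\varepsilon^p$. In view of (28), this proves (5). It follows that $t'=t[1+O(\varepsilon^{1/2})]+O(\varepsilon^p)$ in the range (9), which completes the proof of (10).

## IV. CONCLUSIONS

For $d\ge3$ the $1/S$ series determines the exact critical field with an error smaller than any power of $1/S$. The result of Ref. [6] is its first term, and Eq. (6) gives the second. The equation of state (10) establishes the shift exponent $1/(d-1)$ together with its amplitude, and the relation $T_c\propto\overline S_0$ for $d=3$, at polynomially small distances from the QPT.

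The coefficient $c_2$ admits an independent check, which is not part of the proof. A formal expansion of (4) and (6) in $1/d$, with $S=1/2$, gives

$$\frac{\Omega_0}{\Omega_c}=1+\frac5{16d}+\frac{425}{1536d^2}+\dots$$

The first correction agrees with Ref. [2]. Squaring the ninth-order gap series of that paper and solving for its zero to order $d^{-2}$ gives $0.2767$ for the next coefficient, in agreement with $425/1536$.

The results have definite limits. We have not estimated how large $S$ must be, and we do not claim that the series converges. For $d=3$, the logarithmic corrections predicted in Refs. [4,6] become of order one only when $\ln(1/|t|)$ is of order $S$, and that region is not resolved by (10). For $d=2$ the integral $J$ diverges logarithmically and the present proof does not apply. The easy-plane Heisenberg model of Ref. [6] is also not treated.

## APPENDIX A: A SINGLE SPIN IN A TIME-DEPENDENT FIELD

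Let $e^{\pm E/2}$, with $E=E[b]$, be the eigenvalues of the time-ordered exponential of $\int_0^\beta(S^z+bS^x)d\tau$ for spin $1/2$. For spin $S$ the trace of this exponential is

$$\sum_{k=0}^{2S}e^{(S-k)E}. \tag{A1}$$

Differentiation gives (15) with $\Phi^0=\delta E/\delta b$. The quantity $n[b]$ is the mean of $k$ under the weights in (A1).

The ratio of the components of the leading spin-$1/2$ eigenvector in the $S^z$ basis obeys

$$\dot r=-r+\frac b2(1-r^2),\qquad E=\beta+\int_0^\beta br\,d\tau. \tag{A2}$$

The ratio $\widetilde r$ for the left eigenvector obeys the time-reversed equation, and $\Phi^0=(r+\widetilde r)/(1+r\widetilde r)$.

For $|b|\le3/2$ the interval $|r|\le3/5$ is invariant. In this interval the linearized equation has damping $1+br\ge1/10$. There is therefore a unique solution on the whole time axis with values in the interval, and it is periodic when $b$ is. Thus $\Phi^0$ at any temperature is one fixed functional applied to the periodic extension of $b$.

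Successive differentiation of (A2) shows that the kernel of $D^k\Phi^0(b)(\tau)$ is bounded by ${\rm const}\cdot\exp(-c_k'\max_j|\tau_j-\tau|)$, with $c_k'>0$, uniformly in $|b|\le3/2$. These kernels are connected correlation functions of one spin and are continuous.

Jensen's inequality and spin-flip symmetry give $E[b]\ge E[0]=\beta$. Up to signs, the derivatives of $n$ with respect to $E$ are cumulants of $k$, and they are $O(e^{-\beta})$ uniformly in $S$. Hence all derivative kernels of $n[b]$ are $O(e^{-\beta})$.

We lift these periodic kernels to the real axis by inserting $\max(1-|\tau_j-\tau|/\beta,0)$ for each argument. Their norms are then bounded by $e^{-\beta}$ times a power of $\beta$, and hence are $\lesssim\theta^{d-1}$. Finally, $n[0]=(e^\beta-1)^{-1}+O(\varepsilon\theta^{d-1})$.

## APPENDIX B: MOMENTS IN A LONGITUDINAL FIELD

*Lee–Yang property.* For quantum spins this property goes back to Ref. [18]. We verify the form needed here after discretizing imaginary time.

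In the $S^x$ basis for spin $1/2$, transverse evolution acts on the ratio of the two components as an automorphism of the unit disc. A longitudinal field with positive real part contracts the disc strictly. The product of these maps has an attracting fixed point, so ${\rm Re}\,E\ne0$ and (A1) does not vanish.

The Lieb–Sokal theorem [19] states that absence of zeros for fields with positive real parts is preserved when the measure is multiplied by $\exp\sum J_{uv}x(u)x(v)$ with $J_{uv}\ge0$. The property therefore holds for (1). It passes to limits by Hurwitz's theorem. In particular, at $h>0$ the limiting free energy is analytic in $h$, also at $T=0$, and its derivatives are the limits of the approximating derivatives.

*Proof of (18).* Let $G({\bf q},\omega)$ be the connected two-point function of $x$ on a torus. The infrared bound of Ref. [20] applies because $S^x$ and $S^z$ are real matrices. It reads

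$$G({\bf q},0)\le\frac\varepsilon{\kappa e_{\bf q}^2}\qquad({\bf q}\ne0).$$

By the spectral representation, $G({\bf q},\omega)\le G({\bf q},0)$. The same representation bounds $\omega^2G$ by the double commutator, which equals $\varepsilon^2\langle S^z\rangle\le\varepsilon$. Thus $G\lesssim\varepsilon/(\omega^2+e_{\bf q}^2)$, as in Ref. [8] for spin $1/2$.

The mode ${\bf q}=0$, $\omega=0$ does not contribute in the infinite-volume limit, since the susceptibility is finite at $h>0$. Consequently

$${\rm Var}(Q_s\gamma x)\lesssim\varepsilon\theta\sum_{\omega\in2\pi\theta\mathbb Z}\sum_{\bf q}\frac{e^{-2sL}}{\omega^2+e_{\bf q}^2}.$$

The same bound with $s=0$ holds for $x(u)$. Using $L\gtrsim\min(1,q^2+\omega^2)$ and separating the term $\omega=0$ gives (18).

*Higher moments.* Let $A$ be an average of $x$, and put $Z(z)=\mathsf Ee^{zA}$. The zeros of $Z$ are at points $-\zeta_j$ with ${\rm Re}\,\zeta_j\ge0$.

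Represent $h$ as a ferromagnetic coupling to one additional Ising spin. The Lee–Yang property then gives $Z(z)+z'Z(-z)\ne0$ for ${\rm Re}\,z>0$ and $|z'|<1$. Hence $Z(-z)/Z(z)$ is bounded by one in the right half-plane. It remains so after division by any finite number of its Blaschke factors $(\zeta_j-z)/(\bar\zeta_j+z)$. Letting $z\downarrow0$ gives

$$\sum_j{\rm Re}\,\zeta_j^{-1}\le m.$$

By Hadamard factorization, the cumulant of order $k\ge2$ is $\varkappa_k=(-1)^{k-1}(k-1)!\sum_j\zeta_j^{-k}$. The case $k=2$ gives $\sum_j|\zeta_j|^{-2}\le{\rm Var}A+2m^2$. For odd $k$ we also have $|{\rm Re}\,z^k|\le k|z|^{k-1}|{\rm Re}\,z|$. If ${\rm Var}A+m^2\lesssim w^2$, it follows that

$$\mathsf EA^{2k}\lesssim w^{2k},\qquad |\mathsf EA^{2k+1}|\lesssim mw^{2k}. \tag{B1}$$

*Proof of (19).* In the $S^x$ basis, $S^z$ is tridiagonal with positive off-diagonal elements, so its exponential is totally positive. The discretized measures therefore satisfy Holley's condition [21]. This gives a coupling $x^+\ge x^-$, and the stochastic ordering survives the limits.

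For real $z_+\ge z_-$,

$$(z_+-z_-)(|z_+|^{2k}+|z_-|^{2k})\lesssim z_+^{2k+1}-z_-^{2k+1}.$$

Put $a_j=A_j/w_j$, and apply this inequality to $a_0$ and to $a_0+a_j$. Both are positive multiples of averages, so (B1) applies to them. Since $|a_j|\le|a_0|+|a_0+a_j|$ and $a_j^+\ge a_j^-$, we obtain

$$\mathsf E\big[(a_0^+-a_0^-)|a_j^\pm|^{2k}\big]\lesssim m/\min_iw_i\qquad(k\ge0).$$

Bounding a product by a sum of even powers gives (19).

## APPENDIX C: ESTIMATES OF THE KERNELS

In the expansion $Q_s=e^{-s}\sum_ks^k(K\gamma)^k/k!$, the terms $k=0,1$ have weighted mass $\lesssim\sigma e^{-s}$. The remainder has Fourier transform $e^{-s}(e^{sK\gamma}-1-sK\gamma)$. For some $c'>0$, its momentum derivatives of order $j$ are bounded by a constant times

$$\sigma^{j/2}\left[e^{-c'\sigma(q^2+\omega^2)}+e^{-c'\sigma}(1+\omega^2)^{-2}\right].$$

Integration by parts shows that the mass of $Q_s$ in the cell at $u$ satisfies

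$$Q_s(\text{cell at }u)\lesssim\sigma^{-(d+1)/2}(1+|u|/\sqrt\sigma)^{-\lambda} \tag{C1}$$

for every $\lambda$. The same bound holds for $|\dot C_s|$ and $|M_s|$.

Insert the factor $2\cos(k\cdot u')-2$ in this Fourier integral. The same argument shows that the second difference of $Q_s$ with step $u'$ has weighted mass $\lesssim\sigma^{-1}(1+|u'|)^2(1+|u'|/\sqrt\sigma)^{\lambda'}$ for some $\lambda'$. Integration against an even kernel $G(u')$ proves (24).

The loop estimate in (23) follows by integrating cell by cell. For the tree estimate write

$$\dot C_s=Q_{s/2}\cdot2\gamma(1-Q_s)\cdot Q_{s/2}.$$

All three factors have bounded weighted mass, and the weights are submultiplicative. The outer factors are attached to $F$ and $G$, which gives the norms $|F|_s$ and $|G|_s$.

Summing (C1) over periods gives

$$[Q_s^\beta]+[\dot C_s^\beta]\lesssim\sigma^{-(d+1)/2}(1+\theta\sqrt\sigma). \tag{C2}$$

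Now omit the zeroth period and use (C1) with $\lambda=d-1\ge2$. The mass of $|\dot C_s^\beta-\dot C_s|$ in the cell at $u$ is bounded by a constant times

$$\Big(1+\frac{|u|}{\sqrt\sigma}\Big)^{d-1}\sigma^{-(d+1)/2}\sum_{k\ne0}\Big(\frac{\sqrt\sigma}{|k|\beta}\Big)^{d-1}.$$

The first factor is absorbed into the weight of $F$, so

$$\|\Delta_{\dot C_s^\beta-\dot C_s}F\|_s\lesssim\theta^{d-1}\sigma^{-1}\|F\|_s. \tag{C3}$$

## APPENDIX D: SECOND-ORDER CORRECTION TO THE CRITICAL FIELD

*Vertices.* Let $W_k=D^kE[0]$ at $T=0$, and let $g=(1+\partial_\tau)^{-1}$. Iteration of (A2) gives the quartic part of $E$,

$$-\frac18\int(g^Tb)\,b\,(gb)^2=-\int\Big(\frac{z^4}8+\frac{z^2\dot z^2}4-\frac{\dot z^4}{24}\Big),\qquad z=Kb.$$

Thus, with $\sum_j\omega_j=0$,

$$W_4=-\Big(3-\sum_{i<j}\omega_i\omega_j-\omega_1\omega_2\omega_3\omega_4\Big)\prod_jK(\omega_j). \tag{D1}$$

To obtain $W_6$, add a constant $b_0$ to $b$ and rotate the spin axes along the static field. With $E_0=(1+b_0^2)^{1/2}$, the Riccati equation becomes

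$$\dot r=-(E_0+b_0b/E_0)r+b(1-r^2)/(2E_0).$$

To order $b_0^2$, the quartic vertex is $E_0^{-7}W_4(\omega_j/E_0)$ plus the fourth derivative of $(b_0^2/2)\int b\,gb\,gb\,gb$, where each $g$ acts on everything to its right. Two derivatives in $b_0$ give

$$\begin{aligned}W_6(0,0,\omega,-\omega,\nu,-\nu)={}&-(7+\omega\partial_\omega+\nu\partial_\nu)W_4(\omega,-\omega,\nu,-\nu)\\&+8K(\omega)K(\nu)+\sum_{\omega'=\pm\omega,\ \nu'=\pm\nu}(g_{\omega'}+g_{\nu'})^2g_{\omega'+\nu'},\end{aligned} \tag{D2}$$

where $g_\omega=(1+i\omega)^{-1}$.

*Diagrams.* The solution of (22) is the sum of amputated connected graphs with propagator $\varepsilon C_s$. Reducible graphs vanish at zero external momentum, because $C_s$ vanishes there. Let $\int$ include all loop momenta and frequencies. Condition (26) for $l=2$ reads

$$c_2-2c_1^2+T_1+T_2+T_3=0, \tag{D3}$$

with

$$T_1=\frac12\int W_4(0,0,\omega,-\omega)C^2\Sigma_1,\qquad T_2=\frac18\int CC\,W_6,\qquad T_3=\frac16\int CCC\,W_4(0,\omega_1,\omega_2,\omega_3)^2.$$

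The term $-2c_1^2$ comes from the factor $\kappa^2$ in the one-loop vertex. The insertion in $T_1$ is

$$\Sigma_1(\omega)=c_1K(\omega)+\frac12\int C\,W_4(\omega,-\omega,\nu,-\nu).$$

The limit $s\to\infty$ is justified by $|C_s|\le|C|$. In $T_1$, the difference between the insertion at finite $s$ and $\Sigma_1$ contributes only $O(\sigma^{-1}\ln\sigma)$.

*Integration.* Put $\mathcal G=K^2C=(\omega^2+e^2)^{-1}-(\omega^2+1)^{-1}$. Then $\int\mathcal G=X$ and $\int\omega^2\mathcal G=-Y$. Equation (D1) gives $\Sigma_1=(X-Y)\omega^2K^2$, and hence

$$T_1=-(X-Y)\sum_{\bf q}\Big(\frac3{8e}+\frac e8-\frac1{1+e}\Big).$$

For two independent momenta put $\pi_{12}=(1-e_1)(1-e_2)$, $z_{12}=1+e_1+e_2$, and

$$Z_0=\frac18\sum_{{\bf q}_1,{\bf q}_2}\frac{\pi_{12}^2}{z_{12}e_1e_2}.$$

Using $\sum_{\bf q}e^2=1$, the three terms of (D2) give, respectively,

$$T_2^{(a)}=\frac{5X^2+6XY-3Y^2}8+(X-Y)\sum_{\bf q}\Big(\frac1e-\frac1{1+e}-\frac12\Big),$$

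$$T_2^{(b)}=(X-Y)^2,$$

$$T_2^{(c)}=\frac18\sum_{{\bf q}_1,{\bf q}_2}\frac{\pi_{12}^2(1+z_{12})^2}{z_{12}e_1e_2}=Z_0+\frac{(X+Y)(3X-Y)}2.$$

We evaluate $T_3$ in imaginary time, where $\mathcal G=\exp(-e|\tau|)/(2e)-\exp(-|\tau|)/2$. The polynomial in the squared vertex has degree at most two in each frequency, so no contact terms arise. Any two of the three momenta are independent. Therefore

$$T_3=\frac1{24}\Big[J-3\sum f(e_1,e_2,1)+3\sum f(e,1,1)-12\Big].$$

Substituting $f(e,1,1)=8/e+4$ and

$$f(e_1,e_2,1)=\frac{\pi_{12}^2/z_{12}+4\pi_{12}+4z_{12}}{e_1e_2}$$

gives $T_3=J/24-Z_0-4X^2-2X-1/2$.

The terms containing $Z_0$ and $1/(1+e)$ cancel in the sum:

$$T_1+T_2+T_3=\frac J{24}-\frac12-2X+\frac{3X^2-14XY+3Y^2}8.$$

Together with (D3) and $c_1=(3X-Y)/2$, this proves (6).
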